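\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\bd}{\operatorname{bd}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}

\title{Explicit counterexamples to the relative Nakajima problem and rigidity under strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relative Nakajima problem asks whether a convex body must be homothetic to a centrally symmetric body $M$ if its width and brightness functions are proportional to those of $M$. In dimension three, this is known to hold for sufficiently regular $M$. It is shown that the answer for general convex bodies is negative in every dimension $n\geq 3$. The counterexamples are explicit polytopes, and for $n=3$ they can be chosen arbitrarily close to a Euclidean ball. They are obtained by solving a mixed Monge--Amp\`ere equation under cyclic symmetry. In the positive direction, the three-dimensional theorem is extended to all strictly convex $M$, with no assumption on smoothness or curvature.
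\end{abstract}

\section{Introduction}
A convex body of constant width need not be a ball, and neither need a body of constant brightness. In 1926, Nakajima \cite{Nakajima} discovered that the two properties together do characterize the ball among sufficiently smooth bodies in $\R^3$. Chakerian \cite{Chakerian} carried this theorem over to relative geometry, where the ball is replaced by an origin-symmetric convex body $M$, called the gauge, and where he also assumed smoothness and positive curvature. Eighty years after Nakajima, Howard \cite{Howard} removed all assumptions on the unknown body by means of quasiconformal maps. His theorem still requires a regular gauge, meaning that some ball is a Minkowski summand of $M$ and that $M$ is a summand of some ball.

More generally, Goodey, Schneider, and Weil \cite{GSW1,GSW2} and Howard and Hug \cite{HH1} asked what can be said about two convex bodies in $\R^n$, one of them centrally symmetric, whose $i$th and $j$th projection functions are proportional. For bodies of class $C^2_+$, Howard and Hug \cite{HH1} proved that they are homothetic unless $(i,j)$ is $(1,n-1)$ or $(n-2,n-1)$. For many pairs with $j\leq n-2$, the regularity assumptions were substantially weakened in \cite{HH2,Hug}. The classical pair $(1,n-1)$ of width and brightness is not covered by these results. To our knowledge, it was not known for any $n\geq 3$ whether this pair forces homothety for all gauges.

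\medskip

In this article, we answer this question in the negative for every $n\geq 3$. The main case is $n=3$, where the theorem of Nakajima, Chakerian, and Howard turns out to fail for certain polytopes. We also show that it remains true for every strictly convex gauge. The case where $M$ is exactly a Euclidean ball and $n\geq 4$ is not settled here.

Our method comes from the solution of the Christoffel--Minkowski problem for bodies of revolution by Mussnig and Ulivelli \cite{MU}; see also \cite{Firey,BHO}. They identify first moments of area measures over spherical caps with mixed Monge--Amp\`ere measures of balls. For radial functions, the latter are products of slopes. Hence, the equation can be solved for the slope one radius at a time, and convexity of the solution becomes a monotonicity condition. We show that such product formulas persist under a finite cyclic group, and that they extend to functions which change sign under its generator. For these functions the resulting mass can be negative, which is impossible under full rotational symmetry and is exactly what a counterexample requires.

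\subsection{Polytopal Gauges}
By a convex body in $\R^n$ we mean a compact, convex set $K$ with non-empty interior. We write $h_K$ for its support function and
\[
w_K(z)=h_K(z)+h_K(-z),\qquad b_K(z)=\vol_{n-1}(\operatorname{proj}_{z^\perp}K),\qquad z\in\s^{n-1},
\]
for its width and brightness functions.

\begin{theorem}
\label{thm:main}
For every $n\geq 3$ there exist $n$-dimensional polytopes $K,M\subset\R^n$ with $M=-M$ and a number $c\in(0,1)$ such that
\[
w_K=w_M\qquad\text{and}\qquad b_K=c\,b_M.
\]
In particular, $K$ is not homothetic to $M$. For $n=3$, both polytopes can be chosen arbitrarily close, in the Hausdorff metric, to any given origin-symmetric convex body of revolution.
\end{theorem}

Here is an example with $26$ facets. Identify $\R^3$ with $\C\times\R$, put $\zeta=e^{i\pi/3}$ and $g=\sqrt{35/3}$, and let $K_t$ consist of all $(x,y)\in\C\times\R$ such that
\begin{equation}
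\label{eq:example}
\begin{aligned}
|y|&\leq 4-g,\\
\langle x,\zeta^k\rangle+|y|&\leq 5-g+(-1)^k t,\\
\langle x,\zeta^k(1+3\zeta)\rangle+|y|&\leq 5+5(-1)^k t
\end{aligned}
\end{equation}
for $k=0,\ldots,5$. Then $K_0$ is origin-symmetric, and for small $|t|$ we have
\[
w_{K_t}=w_{K_0}\qquad\text{and}\qquad b_{K_t}=(1-3t^2)\,b_{K_0}.
\]
This example belongs to a large family, which is described by necessary and sufficient conditions in Theorem~\ref{thm:explicit}. Higher dimensions are reached by taking products. In even dimensions this step is elementary, while in odd dimensions it builds on the three-dimensional case.

The odd part of $h_K$ in our construction is a pleated function. The use of pleats to change curvature is familiar from the piecewise linear embeddings of Burago and Zalgaller \cite{BZ} and from convex integration for the Monge--Amp\`ere equation \cite{LP}. Saddle-shaped differences of support functions were constructed by Martinez-Maure \cite{MM2} and Panina \cite{Panina} in connection with a conjecture of Aleksandrov. No results of these works are needed below.

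\subsection{Strictly Convex Gauges}
A convex body is strictly convex if its boundary contains no segment. Our second result shows that the boundary of every three-dimensional counterexample must contain a segment.

\begin{theorem}
\label{thm:strict}
Let $M\subset\R^3$ be an origin-symmetric, strictly convex body. If $K\subset\R^3$ is a convex body such that $w_K/w_M$ and $b_K/b_M$ are constant, then $K$ is homothetic to $M$.
\end{theorem}

Summands of a ball are strictly convex, so Theorem~\ref{thm:strict} contains Howard's theorem. It also covers gauges with edges and vertices, as well as all $\ell_p$ balls with $1<p<\infty$. The proof again uses first moments over caps, where the caps are now superlevel sets of a partial derivative. The resulting maximum principle is a non-smooth relative of that of Hartman and Nirenberg \cite{HN}. Studying the convex hull of the gradient image is a known technique in the smooth theory; see \cite{HNY} and, for odd support functions, the work of Martinez-Maure \cite{MM1}.

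\section{Preliminaries}
We refer to \cite{Schneider} for convex bodies, to \cite{Gardner} for projection functions, and to \cite{Figalli} for Monge--Amp\`ere measures. We identify $\R^2$ with $\C$ and write $P\wedge Q=\Im(\bar PQ)$ for the determinant of $P,Q\in\C$.

\subsection{Area Measures}
The surface area measure $S_{n-1}(K,\cdot)$ assigns to a Borel subset of $\s^{n-1}$ the area of the set of boundary points of $K$ that have an outer normal in it. By Cauchy's projection formula,
\[
b_K(z)=\frac12\int_{\s^{n-1}}|\langle z,\nu\rangle|\d S_{n-1}(K,\nu).
\]
This transform annihilates odd measures and is injective on even ones (see \cite[Section 3.3]{Gardner}). Hence, for origin-symmetric $M$, the conditions $w_K=w_M$ and $b_K=c\,b_M$ are equivalent to
\begin{equation}
\label{eq:pair}
K+(-K)=2M\qquad\text{and}\qquad S_{n-1}(K,\cdot)+S_{n-1}(-K,\cdot)=2c\,S_{n-1}(M,\cdot).
\end{equation}
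If convex bodies $K,M\subset\R^n$ with $n\geq 2$ satisfy \eqref{eq:pair}, we call $(K,M)$ a \emph{Nakajima pair} with ratio $c$.

\begin{lemma}
\label{le:volume}
If $(K,M)$ is a Nakajima pair in $\R^3$ with ratio $c$, then
\[
\vol_3(K)=(3c-2)\vol_3(M).
\]
If $c=1$, then $K$ is a translate of $M$.
\end{lemma}
\begin{proof}
Integrating $h_M$ against the measures in \eqref{eq:pair} gives $V(K,K,M)=c\vol_3(M)$, where $V$ is the mixed volume. Put $V'=V(K,K,-K)=V(K,-K,-K)$. Since $2M=K+(-K)$,
\[
\vol_3(K)+V'=2c\vol_3(M)\qquad\text{and}\qquad 2\vol_3(K)+6V'=8\vol_3(M).
\]
Eliminating $V'$ gives the formula. For $c=1$, equality therefore holds in the Brunn--Minkowski inequality for $K$ and $-K$. Thus, $K$ is a translate of $-K$, and hence of $M$.
\end{proof}

\subsection{Mixed Monge--Amp\`ere Measures}
For a convex function $u\colon\R^{n-1}\to\R$, the Monge--Amp\`ere measure $\MA(u;B)$ of a Borel set $B$ is the volume of the image of $B$ under the subdifferential of $u$. It has density $\det \mathrm D^2u$ if $u$ is smooth, and it is weakly continuous under locally uniform convergence. The following link to area measures is a special case of \cite[Lemma 4.1]{MU}.

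\begin{lemma}
\label{le:gnomonic}
If $K\subset\R^n$ is a convex body and $\psi\colon\R^{n-1}\to[0,\infty)$ is measurable, then
\[
\int_{\R^{n-1}}\psi(x)\d\MA(h_K(\cdot,\pm1);x)=\int_{\{\pm z_n>0\}}|z_n|\,\psi\Big(\frac{(z_1,\ldots,z_{n-1})}{|z_n|}\Big)\d S_{n-1}(K,z).
\]
\end{lemma}

On $\R^2$ we have $\MA(u;\cdot)=\MA(u,u;\cdot)$, where the mixed Monge--Amp\`ere measure is symmetric, and additive and positively homogeneous in each entry. It therefore extends bilinearly to differences $\varphi=u-v$ of convex functions. We obtain the signed measure
\begin{equation}
\label{eq:dc}
\MA(\varphi;\cdot)=2\MA(u;\cdot)+2\MA(v;\cdot)-\MA(u+v;\cdot),
\end{equation}
which is a quadratic form in $\varphi$. In particular,
\begin{equation}
\label{eq:parallelogram}
\MA(v+t\varphi;\cdot)+\MA(v-t\varphi;\cdot)=2\MA(v;\cdot)+2t^2\MA(\varphi;\cdot)
\end{equation}
for $t\in\R$.

\begin{lemma}
\label{le:null}
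Let $\varphi=u-v$ with convex $u,v\in C^1(\R^2)$, and let $t\in\R$. If the set $\{\partial_1\varphi>t\}$ is bounded, then
\[
\int_{\R^2}(\partial_1\varphi(x)-t)_+\d\MA(\varphi;x)=0.
\]
\end{lemma}
\begin{proof}
Let $\varphi_\varepsilon=u_\varepsilon-v_\varepsilon$, $0<\varepsilon<1$, be standard mollifications, and put $\psi_\varepsilon=(\partial_1\varphi_\varepsilon-t)_+$. These functions are supported in a fixed ball and converge uniformly to $(\partial_1\varphi-t)_+$. Since $\psi_\varepsilon^2$ is of class $C^1$ and
\[
2\psi_\varepsilon\det\mathrm D^2\varphi_\varepsilon=\partial_1(\psi_\varepsilon^2\,\partial_{22}\varphi_\varepsilon)-\partial_2(\psi_\varepsilon^2\,\partial_{12}\varphi_\varepsilon),
\]
the integral of $\psi_\varepsilon$ with respect to $\MA(\varphi_\varepsilon;\cdot)$ vanishes. We let $\varepsilon\to0^+$ and apply weak continuity to each of the three measures on the right side of \eqref{eq:dc}.
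\end{proof}

\section{Mixed Monge--Amp\`ere Equations}
In view of \eqref{eq:pair} and \eqref{eq:parallelogram}, we look for an even convex function $v$ and an odd function $\varphi$ on $\R^2$ such that $\MA(\varphi;\cdot)$ is a negative multiple of $\MA(v;\cdot)$ and $v+t\varphi$ is convex for small $|t|$. Cyclic symmetry reduces this equation to a finite list of scalar equations, each of which can be solved on its own.

\subsection{Cyclic Symmetry and Mixed Measures}
Fix $N\geq6$ with $N\equiv2\pmod 4$, and put $\omega=\pi/N$ and $\zeta=e^{2i\omega}$. A \emph{ring system} consists of points $a_1,\ldots,a_m\in\C\setminus\{0\}$, with moduli $r_j=|a_j|$, such that
\begin{equation}
\label{eq:rings}
\frac{a_{j+1}}{a_j}=\frac{r_{j+1}}{r_j}\,e^{i(\omega+\tau_j)},\qquad |\tau_j|<\omega,\qquad r_{j+1}\cos\omega>r_j\cos\tau_j
\end{equation}
for $1\leq j<m$. The numbers
\[
d_j=r_{j+1}\cos\tau_j-r_j\cos\omega\qquad\text{and}\qquad d_j'=r_{j+1}\cos\omega-r_j\cos\tau_j
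\]
are then positive. Let $\Pi_0=\{0\}$, and let $\Pi_j$ be the regular $N$-gon with vertices $\zeta^ka_j$. The last condition in \eqref{eq:rings} says that $\Pi_j$ lies in the interior of $\Pi_{j+1}$. These polygons take the place of the concentric balls in \cite{MU}.

We divide the plane into \emph{cells}, namely the images under the rotations $\zeta^k$ of
\begin{gather*}
T_0'=\conv\{0,a_1,\zeta a_1\},\qquad T_m=\{\lambda x: x\in[a_m,\zeta a_m],\ \lambda\geq1\},\\
T_j=\conv\{a_j,\zeta a_j,a_{j+1}\},\qquad T_j'=\conv\{\zeta a_j,a_{j+1},\zeta a_{j+1}\},\qquad 1\leq j<m.
\end{gather*}
For $1\leq j<m$, the triangles $T_j,T_j',\zeta T_j,\zeta T_j',\ldots$ tile the region between $\Pi_j$ and $\Pi_{j+1}$ in counterclockwise order. Indeed, each of them joins an edge of one polygon to the vertex of the other that is extreme in the direction of the outer normal of this edge. They are therefore the projections of the lateral facets of
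\begin{equation}
\label{eq:antiprism}
\conv\big((\Pi_j\times\{0\})\cup(\Pi_{j+1}\times\{1\})\big).
\end{equation}

A continuous function on $\C$ is called \emph{adapted} if it is affine on every cell and linear on every unbounded cell. Such a function is determined by its values at the vertices $0$ and $\zeta^ka_j$, which can be chosen freely. We call it \emph{strictly creased} if it is convex and has different gradients on any two cells with a common edge. This amounts to one strict linear inequality per edge, so it is an open condition.

We consider adapted functions $v$ that are \emph{invariant}, $v(\zeta x)=v(x)$, and adapted functions $\varphi$ that are \emph{alternating}, $\varphi(\zeta x)=-\varphi(x)$. As $\zeta^{N/2}=-1$ and $N/2$ is odd, $v$ is even and $\varphi$ is odd. We write
\[
v_0=v(0),\qquad v_j=v(a_j),\qquad \alpha_j=\varphi(a_j).
\]
For $1\leq j\leq m$, the function $v$ is constant on the common edge $[a_j,\zeta a_j]$ of $T_{j-1}'$ and $T_j$. Its gradients on these two cells are thus $q_{j-1}$ and $p_j$ times the outer unit normal of $\Pi_j$ at this edge, where
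\begin{equation}
\label{eq:slopes}
q_0=\frac{v_1-v_0}{r_1\cos\omega},\qquad p_j=\frac{v_{j+1}-v_j}{d_j},\qquad q_j=\frac{v_{j+1}-v_j}{d_j'},\qquad p_m=\frac{v_m}{r_m\cos\omega}
\end{equation}
for $1\leq j<m$.

\begin{lemma}
\label{le:convex}
An invariant adapted function is strictly creased if and only if
\begin{equation}
\label{eq:monotone}
0<q_{j-1}<p_j\qquad\text{for } 1\leq j\leq m.
\end{equation}
\end{lemma}
\begin{proof}
The inequality $q_{j-1}<p_j$ is the condition at the edges of $\Pi_j$. Between $\Pi_j$ and $\Pi_{j+1}$, the function $v-v_j$ is $v_{j+1}-v_j$ times the function whose graph is the lateral surface of \eqref{eq:antiprism}. The condition at the edges inside this region is therefore $q_j>0$. On $\Pi_1$ and outside $\Pi_m$, the function $v$ is, up to an additive constant, a multiple of the Minkowski functional of the respective polygon. This gives the conditions $q_0>0$ and $p_m>0$.
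\end{proof}

Since $q_0,p_1,\ldots,p_m$ can be prescribed one after another, strictly creased functions exist. Hence, every adapted function is a difference of two of them. For $1\leq j<m$ we set
\begin{equation}
\label{eq:G}
G_j=\alpha_j^2+\alpha_{j+1}^2-\frac{1}{\cos\omega\cos\tau_j}\Big(\frac{r_{j+1}}{r_j}\alpha_j^2+\frac{r_j}{r_{j+1}}\alpha_{j+1}^2+2\sin\omega\sin\tau_j\,\alpha_j\alpha_{j+1}\Big).
\end{equation}
The next lemma is the counterpart of the product formula \cite[Lemma 3.1]{MU}.

\begin{lemma}
\label{le:product}
Let $v$ and $\varphi$ be adapted, with $v$ invariant and $\varphi$ alternating. Then
\begin{align*}
\MA(v;\Pi_0)&=\gamma_0(v_1-v_0)^2, & \MA(\varphi;\Pi_0)&=-\cot^2(\omega)\,\gamma_0\,\alpha_1^2,\\
\MA(v;\Pi_j)&=\gamma_j(v_{j+1}-v_j)^2, & \MA(\varphi;\Pi_j)&=-\cot^2(\omega)\,\gamma_j\,G_j,\\
\MA(v;\Pi_m)&=\gamma_m v_m^2, & \MA(\varphi;\Pi_m)&=-\cot^2(\omega)\,\gamma_m\,\alpha_m^2
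\end{align*}
for $1\leq j<m$, where
\[
\gamma_0=\frac{N\tan\omega}{r_1^2},\qquad \gamma_j=\frac{N\sin\omega\cos\tau_j}{d_jd_j'},\qquad \gamma_m=\frac{N\tan\omega}{r_m^2}.
\]
\end{lemma}
\begin{proof}
If $u$ is strictly creased, then $\MA(u;\cdot)$ is concentrated on the vertices. The subdifferential at a vertex is the polygon whose corners, in counterclockwise order, are the gradients on the surrounding cells. Its area is $\frac12\sum_e P_e^-\wedge P_e^+$. Here, $e$ runs through the edges directed away from the vertex, and $P_e^-$ and $P_e^+$ are the gradients to the right and to the left of $e$. When we sum over all vertices in $\Pi_j$, each edge with two endpoints in $\Pi_j$ cancels. Thus,
\begin{equation}
\label{eq:shoelace}
\MA(u;\Pi_j)=\frac12\sum_{e\text{ leaving }\Pi_j}P_e^-\wedge P_e^+.
\end{equation}
Both sides are quadratic forms in $u$ which agree on a non-empty open set, so \eqref{eq:shoelace} holds for every adapted $u$.

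Assume now that $u(\zeta x)=\chi u(x)$ with $\chi=\pm1$. If $u$ has gradient $P$ on a cell $T$, it has gradient $\chi\zeta P$ on $\zeta T$. For $j=0$ and $j=m$, the sum in \eqref{eq:shoelace} therefore equals $\chi N\sin\omega\cos\omega\,|P|^2$, where $P$ is the gradient on $T_0'$ or $T_m$, respectively. For $v$, the length of $P$ is $|q_0|$ or $|p_m|$. For $\varphi$, it is $|\alpha_1|/(r_1\sin\omega)$ or $|\alpha_m|/(r_m\sin\omega)$. This proves the first and last lines.

Let $1\leq j<m$. We drop the index $j$ from $\tau_j,d_j,d_j'$, write $r=r_j$ and $R=r_{j+1}$, and rotate the plane so that $a_j=r$. Denote the gradients of $u$ on $T_j$ and $T_j'$ by $e^{i\omega}P$ and $e^{i(2\omega+\tau)}Q$. Then \eqref{eq:shoelace} becomes
\begin{equation}
\label{eq:strip}
\MA(u;\Pi_j)=\frac N2\Im\big((e^{i\omega}-\chi e^{-i\omega})e^{i\tau}\bar PQ\big).
\end{equation}
For $u=v$ we have $P=p_j$ and $Q=q_j$, and we obtain $N\sin\omega\cos\tau\,p_jq_j$, as claimed.

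For $u=\varphi$, abbreviate the sines and cosines of $\omega$ and $\tau$ by $s_\omega,c_\omega,s_\tau,c_\tau$, and put $A=\alpha_j/(rs_\omega)$ and $B=\alpha_{j+1}/(Rs_\omega)$. The triangle $e^{-i\omega}T_j$ has the vertices $re^{-i\omega},re^{i\omega},Re^{i\tau}$, which carry the values $\alpha_j,-\alpha_j,\alpha_{j+1}$. The triangle $e^{-i(2\omega+\tau)}T_j'$ has the vertices $Re^{-i\omega},Re^{i\omega},re^{-i\tau}$, which carry the values $\alpha_{j+1},-\alpha_{j+1},-\alpha_j$. Hence, $P=P_1-iA$ and $Q=Q_1-iB$ with
\[
P_1=\frac{R(Bs_\omega+As_\tau)}{d}\qquad\text{and}\qquad Q_1=\frac{r(As_\omega+Bs_\tau)}{d'}.
\]
We insert this into \eqref{eq:strip} and use $dd'+c_\tau(rd-Rd')=Rr(c_\tau^2-c_\omega^2)$ for the coefficient of $AB$. This gives
\begin{align*}
\MA(\varphi;\Pi_j)&=Nc_\omega\big(s_\tau(P_1Q_1+AB)+c_\tau(AQ_1-BP_1)\big)\\
&=\frac{Nc_\omega s_\omega}{dd'}\big(r(R-rc_\tau c_\omega)A^2+R(r-Rc_\tau c_\omega)B^2+2Rrs_\omega s_\tau AB\big)\\
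&=-\frac{Nc_\omega^2c_\tau}{s_\omega dd'}\,G_j,
\end{align*}
which completes the proof.
\end{proof}

\subsection{Explicit Solutions}
We now regard $\varphi$ as given and solve for $v$.

\begin{theorem}
\label{thm:explicit}
Let a ring system and an alternating adapted function $\varphi$ be given. There exists an invariant, strictly creased function $v$ such that
\begin{equation}
\label{eq:equation}
\MA(\varphi;\cdot)=-\cot^2(\omega)\,\MA(v;\cdot)
\end{equation}
if and only if $G_1,\ldots,G_{m-1}$ are positive and the numbers
\begin{equation}
\label{eq:solution_slopes}
q_0=\frac{|\alpha_1|}{r_1\cos\omega},\qquad p_j=\frac{\sqrt{G_j}}{d_j},\qquad q_j=\frac{\sqrt{G_j}}{d_j'},\qquad p_m=\frac{|\alpha_m|}{r_m\cos\omega},
\end{equation}
where $1\leq j<m$, satisfy \eqref{eq:monotone}. The solution is unique and has the values
\begin{equation}
\label{eq:solution}
v_j=|\alpha_m|-\sum_{l=j}^{m-1}\sqrt{G_l}\quad\text{for }1\leq j\leq m,\qquad v_0=v_1-|\alpha_1|.
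\end{equation}
\end{theorem}
\begin{proof}
Both measures in \eqref{eq:equation} are concentrated on the vertices. Since $\MA(-\varphi;\cdot)=\MA(\varphi;\cdot)$, both are invariant under multiplication by $\zeta$. They are therefore determined by their values on $\Pi_0,\ldots,\Pi_m$. By Lemma~\ref{le:product}, equation \eqref{eq:equation} is equivalent to
\[
(v_1-v_0)^2=\alpha_1^2,\qquad (v_{j+1}-v_j)^2=G_j\quad\text{for }1\leq j<m,\qquad v_m^2=\alpha_m^2.
\]
If $v$ is strictly creased, then $v_m$ and all differences $v_{j+1}-v_j$ are positive by Lemma~\ref{le:convex}. This forces $G_j>0$ and \eqref{eq:solution}. For these values, \eqref{eq:slopes} turns into \eqref{eq:solution_slopes}, and Lemma~\ref{le:convex} gives both implications.
\end{proof}

\section{Nakajima Problems}
We first turn the solutions of Theorem~\ref{thm:explicit} into polytopes. After two further lemmas, we then prove the main results.

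\subsection{Mixed Measures and Polytopes}
Let $u$ be strictly creased, and write $u(x)=\langle P_T,x\rangle+y_T$ for $x$ in a cell $T$. We define
\begin{equation}
\label{eq:polytope}
K(u)=\conv\{(P_T,\pm y_T): T\text{ is a cell}\}\subset\C\times\R.
\end{equation}

\begin{lemma}
\label{le:polytope}
Let $\varphi$ and $v$ be as in Theorem~\ref{thm:explicit}. If $|t|$ is small, then $(K(v+t\varphi),K(v))$ is a Nakajima pair in $\R^3$ with ratio $1-t^2\cot^2\omega$.
\end{lemma}
\begin{proof}
Let $u$ be strictly creased and let $x$ be an interior point of a cell $T$. Then $y_T$ is the intercept of the tangent line at $\lambda=1$ to the convex function $\lambda\mapsto u(\lambda x)$. Such intercepts are non-increasing in $\lambda>0$ and vanish for large $\lambda$, so $y_T\geq0$. It follows that
\begin{equation}
\label{eq:support}
h_{K(u)}(x,\pm1)=\max\nolimits_T\big(\langle P_T,x\rangle+y_T\big)=u(x)\qquad\text{for }x\in\C.
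\end{equation}
The gradients $P_T$ are not collinear, and the crease along $\bd(\Pi_m)$ shows that some $y_T$ is positive. Thus, $K(u)$ is three-dimensional.

Next, we show that $K(u)$ has no facet with a normal of the form $(x,0)$. By \eqref{eq:support} and the linearity of $u$ on the unbounded cells, $u(\lambda x)=\lambda h_{K(u)}(x,0)$ for large $\lambda$. If $(P_T,\pm y_T)$ belongs to the face with normal $(x,0)$, then $\langle P_T,\lambda x\rangle+y_T\leq u(\lambda x)$ therefore yields $y_T=0$. Hence, this face lies in the intersection of its supporting plane with $\C\times\{0\}$ and has dimension at most one.

For small $|t|$, both functions $v\pm t\varphi$ are strictly creased. Put $K=K(v+t\varphi)$ and $M=K(v)$. Since $v$ is even and $\varphi$ is odd, \eqref{eq:support} shows that $-K=K(v-t\varphi)$ and $K+(-K)=2M$. By \eqref{eq:parallelogram} and \eqref{eq:equation},
\[
\MA(v+t\varphi;\cdot)+\MA(v-t\varphi;\cdot)=2(1-t^2\cot^2\omega)\,\MA(v;\cdot).
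\]
Lemma~\ref{le:gnomonic} now gives the second identity in \eqref{eq:pair} on both open hemispheres. On the equator, all three area measures vanish.
\end{proof}

\subsection{Further Preparations}
To a Nakajima pair $(K,M)$ in $\R^n$ with ratio $c$ we assign the number
\[
\theta(K,M)=\frac{\vol_n(K)}{c\vol_n(M)}.
\]

\begin{lemma}
\label{le:products}
Let $(K_1,M_1)$ and $(K_2,M_2)$ be Nakajima pairs of polytopes with ratios $c_1$ and $c_2$, possibly of different dimensions. If $\theta(K_1,M_1)=\theta(K_2,M_2)=\theta$, then $(K_1\times K_2,M_1\times M_2)$ is a Nakajima pair with ratio $c_1c_2\theta$ and with the same value of $\theta$.
\end{lemma}
\begin{proof}
The first identity in \eqref{eq:pair} is clear. Omitting the dimensions, the facet structure of a product gives
\[
S(K_1\times K_2,\cdot)=\vol(K_2)\,S(K_1,\cdot)+\vol(K_1)\,S(K_2,\cdot),
\]
where the measures on the right live on orthogonal subspheres. The even part of this measure is
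\[
c_1\vol(K_2)\,S(M_1,\cdot)+c_2\vol(K_1)\,S(M_2,\cdot)=c_1c_2\theta\,S(M_1\times M_2,\cdot).
\]
Finally, $\vol(K_1\times K_2)=c_1c_2\theta^2\vol(M_1\times M_2)$.
\end{proof}

Now let $(K,M)$ be a Nakajima pair in $\R^3$ with strictly convex $M$. The summands $K$ and $-K$ of $2M$ are strictly convex as well, so all three support functions are of class $C^1$ away from the origin. Put
\[
f=h_K-h_M=\tfrac12(h_K-h_{-K})\qquad\text{and}\qquad X=\nabla f.
\]
The function $f$ is odd. The map $X$ is continuous, even, and homogeneous of degree zero on $\R^3\setminus\{0\}$, and $f(z)=\langle X(z),z\rangle$.

\begin{lemma}
\label{le:maximum}
Let $(K,M)$ be a Nakajima pair in $\R^3$ with strictly convex $M$ and ratio $c\neq1$, and let $\nu\in\s^2$. The maximum of $\langle X,\nu\rangle$ over $\s^2$ is attained on every great circle through $\nu$.
\end{lemma}
\begin{proof}
Choose coordinates such that $\nu=e_1$ and the great circle is $\{z_3=0\}$. If the statement fails, there is a $t\in\R$ for which the cap
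\[
U=\{z\in\s^2: X_1(z)>t\}
\]
is non-empty and its closure misses this circle. Let $v=h_M(\cdot,1)$ and $\varphi=f(\cdot,1)$. Then $\partial_1\varphi=X_1(\cdot,1)$, so $\{\partial_1\varphi>t\}$ is bounded. By \eqref{eq:pair}, Lemma~\ref{le:gnomonic}, and \eqref{eq:parallelogram}, we have $\MA(\varphi;\cdot)=(c-1)\MA(v;\cdot)$. Since $c\neq1$, Lemma~\ref{le:null} and Lemma~\ref{le:gnomonic} give
\[
\int_{\{z_3>0\}}z_3\,(X_1(z)-t)_+\d S_2(M,z)=0.
\]
As $U$ and $M$ are origin-symmetric, it follows that $S_2(M,U)=0$.

On the other hand, suppose that $\nabla h_M(z)=\nabla h_M(z')$ for some $z,z'\in\s^2$. Then
\[
\langle\nabla h_K(z),z'\rangle+\langle\nabla h_{-K}(z),z'\rangle=2h_M(z')=h_K(z')+h_{-K}(z').
\]
Thus, $z'$ is an outer normal of $K$ at the point $\nabla h_K(z)$, and strict convexity gives $\nabla h_K(z)=\nabla h_K(z')$. Consequently, $X(z)=X(z')$. This shows that $\nabla h_M(U)$ is the complement in $\bd(M)$ of the compact set $\nabla h_M(\s^2\setminus U)$. Being non-empty and relatively open, it has positive area. This area is $S_2(M,U)$, which is a contradiction.
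\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We begin with $n=3$. Let $L$ be an origin-symmetric body of revolution with axis $\{0\}\times\R$. By approximation, we may assume that its meridian section is a polygon which has horizontal top and bottom edges and no vertical edge. Then $L$ is the convex hull of circles
\[
\{(x,\pm y_j):|x|=\lambda_j\},\qquad 0\leq j\leq m-1,
\]
where $m\geq2$, $0<\lambda_0<\cdots<\lambda_{m-1}$, and $y_{m-1}=0$. Moreover, $h_L(x,1)=\bar u(|x|)$, and there are $0=r_0<r_1<\cdots<r_{m-1}$ such that $\bar u(r)=\lambda_jr+y_j$ on $[r_j,r_{j+1}]$ for $j\leq m-2$ and $\bar u(r)=\lambda_{m-1}r$ for $r\geq r_{m-1}$.

Define $A_1,\ldots,A_m>0$ by
\[
r_jA_j^2=\int_0^{r_j}\bar u'(r)^2\d r\quad\text{for }1\leq j<m,\qquad A_m=\lambda_{m-1}.
\]
Then $A_1=\lambda_0$ and $A_{m-1}\leq\lambda_{m-2}<A_m$. Fix $\lambda_*\in(\lambda_{m-2},\lambda_{m-1})$. We will apply Theorem~\ref{thm:explicit} with large $N$ and $\alpha_j=r_jA_j$. It remains to choose the last radius $r_m>r_{m-1}$ and the angles $\tau_j$.

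We first evaluate \eqref{eq:G} and \eqref{eq:solution_slopes} at the limiting angles $\tau_j=\omega$. There, $d_j=d_j'=(r_{j+1}-r_j)\cos\omega$ and $G_j=(r_{j+1}-r_j)^2H_j$, where
\[
H_j=\frac{r_{j+1}A_{j+1}^2-r_jA_j^2}{r_{j+1}-r_j}-\tan^2(\omega)\,\frac{r_jr_{j+1}(A_j+A_{j+1})^2}{(r_{j+1}-r_j)^2}.
\]
For $1\leq j\leq m-2$, we have $H_j\to\lambda_j^2$ as $N\to\infty$. Now consider $H_{m-1}$ as a function of $r_m$. For fixed $N$, it tends to $-\infty$ as $r_m$ decreases to $r_{m-1}$. At $r_m=(1+\omega)r_{m-1}$, its value is $(A_m^2-A_{m-1}^2)/\omega+O(1)$, which tends to $+\infty$ as $N\to\infty$. For large $N$, we can therefore choose $r_m$ such that
\[
r_{m-1}<r_m<(1+\omega)r_{m-1}\qquad\text{and}\qquad H_{m-1}=\lambda_*^2.
\]
With this choice, all $G_j$ are positive, $p_j=q_j=\sqrt{H_j}/\cos\omega$ for $1\leq j<m$, and
\begin{equation}
\label{eq:limits}
(q_0,p_1,\ldots,p_m)\longrightarrow(\lambda_0,\ldots,\lambda_{m-2},\lambda_*,\lambda_{m-1})\qquad\text{as }N\to\infty.
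\end{equation}
The limit is strictly increasing, so \eqref{eq:monotone} holds for large $N$.

For each such $N$, we now take $\tau_1=\cdots=\tau_{m-1}<\omega$ so close to $\omega$ that the inequalities in \eqref{eq:rings} hold, that $G_j>0$ and \eqref{eq:monotone} remain true, and that $p_j$, $q_j$, and $\sqrt{G_j}$ change by less than $1/N$. Together with $a_1=r_1$, this defines a ring system, and Theorem~\ref{thm:explicit} provides a solution $v$. By Lemma~\ref{le:polytope}, the polytopes $K=K(v+t\varphi)$ and $M=K(v)$ form a Nakajima pair with ratio $c\in(0,1)$ for every small $t\neq0$. Furthermore, $K\to M$ and $c\to1$ as $t\to0$.

It remains to check that $M\to L$ as $N\to\infty$. We have $\sqrt{G_j}\to\lambda_j(r_{j+1}-r_j)$ for $1\leq j\leq m-2$, as well as $\sqrt{G_{m-1}}\to0$ and $\alpha_m\to\bar u(r_{m-1})$. By \eqref{eq:solution}, it follows that $v_j\to\bar u(r_j)$ for $0\leq j<m$ and $v_m\to\bar u(r_{m-1})$. The pairs $(|P_T|,y_T)$ of the cells $T_{j-1}'$ and $T_j$ are
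\[
(q_{j-1},\,v_j-q_{j-1}r_j\cos\omega)\qquad\text{and}\qquad(p_j,\,v_j-p_jr_j\cos\omega),\qquad 1\leq j\leq m.
\]
By \eqref{eq:limits}, their limits are the points $(\lambda_j,y_j)$ with $0\leq j\leq m-1$, together with the point $(\lambda_*,\bar u(r_{m-1})-\lambda_*r_{m-1})$. The latter lies on the segment from $(\lambda_{m-2},y_{m-2})$ to $(\lambda_{m-1},0)$. Since $M$ is invariant under the rotation by $2\pi/N$ about the axis, \eqref{eq:polytope} shows that $M\to L$. This settles the case $n=3$.

For higher dimensions, let $\Delta\subset\R^2$ be a triangle, and put $Z=\frac12(\Delta+(-\Delta))$ and $\Delta_s=(1-s)Z+s\Delta$ for $s\in[0,1]$. In the plane, the surface area measure is Minkowski linear, so $(\Delta_s,Z)$ is a Nakajima pair with ratio $1$. Since $\vol_2(Z)=\frac32\vol_2(\Delta)$, the number $\theta(\Delta_s,Z)$ takes every value in $[\frac23,1]$.

If $n\geq4$ is even, we apply Lemma~\ref{le:products} to $n/2$ copies of $(\Delta,Z)$ and obtain a pair with ratio $(2/3)^{n/2-1}<1$. If $n\geq5$ is odd, we take a pair $(K,M)$ of polytopes in $\R^3$ with ratio $c\in[\frac67,1)$. By Lemma~\ref{le:volume}, the number $\theta=\theta(K,M)=3-2/c$ lies in $[\frac23,1)$. Choose $s$ with $\theta(\Delta_s,Z)=\theta$. The product of $(K,M)$ with $(n-3)/2$ copies of $(\Delta_s,Z)$ is then a Nakajima pair in $\R^n$ with ratio $c\,\theta^{(n-3)/2}<1$.

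Lastly, a homothet of $M$ with the same width function is a translate of $M$, which would force the ratio to be $1$. \qed

\subsection{Proof of Theorem~\ref{thm:strict}}
After dilating $K$, we may assume that $(K,M)$ is a Nakajima pair with some ratio $c$. If $c=1$, we are done by Lemma~\ref{le:volume}. Let $c\neq1$, let $f$ and $X$ be as in Lemma~\ref{le:maximum}, and consider the compact, convex set $C=\conv X(\s^2)$. We claim that for every exposed point $y$ of $C$ and every $z\in\s^2$,
\begin{equation}
\label{eq:claim}
f(z)=\langle y,z\rangle\qquad\text{implies}\qquad X(z)=y.
\end{equation}

By translating $K$, we may assume that $y=0$. There is then a $\nu\in\s^2$ such that $\langle X,\nu\rangle\leq0$, with equality exactly where $X$ vanishes, and this value is attained. Given $z$ with $f(z)=0$, we have to show that $\langle X(z),\nu\rangle=0$. If $z=\pm\nu$, this follows from $f(z)=\langle X(z),z\rangle$. Otherwise, the function
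\[
F(s)=f(z+s\nu),\qquad s\in\R,
\]
is of class $C^1$ and non-increasing, with $F(0)=0$ and $F'(0)=\langle X(z),\nu\rangle$. By Lemma~\ref{le:maximum}, the great circle through $z$ and $\nu$ contains a point $z'$ with $X(z')=0$, and hence $f(z')=0$.

If $z'\neq\pm\nu$, then a non-zero multiple of $z'$ has the form $z+s_0\nu$. Since $X$ is even, $F(s_0)=F'(s_0)=0$. Either $s_0=0$, or $F$ vanishes between $0$ and $s_0$ by monotonicity. In both cases, $F'(0)=0$. If $z'=\pm\nu$, then $f(\nu)=0$ and $X(\nu)=0$, so
\[
F(s)=s\,f(\nu+z/s)\longrightarrow\langle X(\nu),z\rangle=0\qquad\text{as }s\to\infty.
\]
Thus, $F$ vanishes on $[0,\infty)$, and again $F'(0)=0$. This proves \eqref{eq:claim}.

If $C$ is not a single point, then the endpoints $y_1\neq y_2$ of one of its diameters are exposed points. By the Borsuk--Ulam theorem, the odd continuous functions $f-\langle y_1,\cdot\rangle$ and $f-\langle y_2,\cdot\rangle$ have a common zero $z\in\s^2$. Now \eqref{eq:claim} gives $y_1=X(z)=y_2$, a contradiction. Hence, $X$ is constant, $f$ is linear, and $K$ is a translate of $M$. \qed

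\section{Further Discussion}
\subsection{An Example}
To obtain \eqref{eq:example}, take $N=6$, $m=2$, $a_1=1$, $a_2=1+3\zeta$, $\alpha_1=1$, and $\alpha_2=5$. Since $e^{-i\omega}a_2=2\sqrt3+i$, we have
\[
r_2=\sqrt{13},\qquad \sin\tau_1=\frac1{\sqrt{13}},\qquad d_1=\frac{3\sqrt3}2,\qquad d_1'=\frac{9\sqrt3}{2\sqrt{13}},\qquad G_1=\frac{35}3.
\]
Condition \eqref{eq:monotone} holds because
\[
q_0^2=\frac43<\frac{140}{81}=p_1^2\qquad\text{and}\qquad q_1^2=\frac{1820}{729}<\frac{100}{39}=p_2^2.
\]
With $g=\sqrt{G_1}$, formula \eqref{eq:solution} gives $(v_0,v_1,v_2)=(4-g,5-g,5)$. The facet normals of $K(v+t\varphi)$ are the vectors $(a,\pm1)$, where $a$ is one of the $13$ vertices. By \eqref{eq:support}, this polytope is therefore $K_t$, and its ratio is $1-3t^2$.

The ratio can also be checked by hand. The top facet and the equatorial section of $K_t$ are hexagons with equal angles, whose support numbers are proportional to $1+(-1)^kt$. Their areas are thus proportional to $1-3t^2$. The top facet and its six neighbors project onto a dodecagon. In the coordinates $(\langle x,1\rangle,\langle x,\zeta\rangle)$, three consecutive vertices of this dodecagon are
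\[
\tfrac13(g+10t,\,g+4t),\qquad \tfrac19(g+26t,\,4g+14t),\qquad \tfrac13(-6t,\,g-10t).
\]
The two determinants of consecutive vertices add up to $(4g^2+64gt-140t^2)/27$, and the next two give the same expression with $-t$ in place of $t$. The area is therefore proportional to $4g^2-140t^2=4g^2(1-3t^2)$ as well.

\subsection{Bodies of Revolution}
The cyclic group cannot be replaced by the full rotation group. Let $(K,M)$ be a Nakajima pair in $\R^n$, $n\geq3$, where $K$ is a body of revolution about the last coordinate axis. Let $p_\pm(r)$ be the left derivatives of the radial profiles of $h_K(\cdot,\pm1)$. By \cite[Lemma 3.1]{MU}, the Monge--Amp\`ere measures of these functions assign to the open ball of radius $r$ a fixed multiple of $p_\pm(r)^{n-1}$. Together with Lemma~\ref{le:gnomonic}, this turns \eqref{eq:pair} into
\[
p_+(r)^{n-1}+p_-(r)^{n-1}=2c\Big(\frac{p_+(r)+p_-(r)}2\Big)^{n-1},\qquad r>0.
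\]
As $r\to\infty$, both slopes tend to the radius of the projection of $K$ along its axis. Hence, $c=1$, and strict convexity of the power function gives $p_+=p_-$. Thus, $K$ is a translate of $M$. For regular gauges, compare \cite{HH1}.

\subsection{Further Observations}
By Theorem~\ref{thm:main}, the set of three-dimensional gauges for which Nakajima's theorem holds is not a neighborhood of the ball. Nevertheless, the ratios of counterexamples must tend to $1$ when their gauges approach a strictly convex body. This follows from Theorem~\ref{thm:strict} and the Blaschke selection theorem, since \eqref{eq:pair} is preserved under limits.

For $n\geq4$, we do not know whether there are counterexamples with a strictly convex gauge. In particular, Nakajima's problem for the Euclidean ball in these dimensions, as stated in \cite{HH2}, remains open.

\end{document}
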